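# SEPARATION OF SEMIALGEBRAIC SETS OVER ARBITRARY REAL CLOSED FIELDS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We determine when two semialgebraic sets over an arbitrary real closed field can be separated by a polynomial. In each semialgebraic family the answer is a computable positive Boolean combination of sign conditions and of relations "$a\le b^N$ for some $N\in\mathbb N$" between semialgebraic functions of the parameters. Separation over a computable real closed field is decidable exactly when this relation is. This is always so in finite transcendence degree, but not in general. Both results come from a two-sided estimate over $\mathbb R$: the least degree of a separating polynomial is polynomially equivalent to an explicit expression in ratios of logarithms of semialgebraic functions.

## INTRODUCTION

Fix a real closed field $R$ and two disjoint semialgebraic sets $A,B\subset R^n$. Is there a polynomial which is positive on $A$ and negative on $B$? Allowing regular functions on a variety containing both sets gives the same question, since $p/q$ and $pq$ have the same sign.

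For $R=\mathbb R$, Acquistapace, Andradas and Broglia [AAB] gave a geometric criterion and proved that the question is decidable. They built on Bröcker's separation theorem [Br2]; the criterion in dimension three is in [ABF]. They also showed that their criterion and the density theorem behind it fail over non-archimedean fields, and that the degree of a separating polynomial is not bounded in terms of the number and degrees of the defining polynomials [AAB, §6]. Upper bounds for the degree in terms of the distance between the sets are known in the compact case, see [KLLMN]. Here we give a criterion over every real closed field, together with upper and lower bounds for the degree.

An example shows what has to be measured. For $a,b\ge2$ in $R$ write
$$a\preceq b\quad\text{if } a\le b^N\text{ for some }N\in\mathbb N .$$
Put $T=[1,a]$ and consider the four rectangles
$$A=\big([1,2]\times(T\cup-T)\big)\cup\big([2b,4b]\times T\big),\qquad B=[2b,4b]\times(-T).$$
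These sets are separable if and only if $a\preceq b$ (Example 6.2).

We prove that nothing else is ever needed. For any semialgebraic family $(A_c,B_c)$ defined over the real algebraic numbers, one can compute finitely many semialgebraic sets $\Gamma_k$ of parameters and semialgebraic functions $f_{kl},g_{kl}\ge2$ on them with the following two properties (Theorem 6.1).

I: Over every real closed field, $A_c$ and $B_c$ are separable if and only if for each $k$ with $c\in\Gamma_k$ there is $l$ with $f_{kl}(c)\preceq g_{kl}(c)$.

II: Over $\mathbb R$, the least degree $\Delta(c)$ of a separating polynomial satisfies
$$C^{-1}\kappa(c)^{1/C}\le\Delta(c)\le C\kappa(c)^C,\qquad \kappa(c)=1+\max_{k:\,c\in\Gamma_k}\ \min_l\frac{\log f_{kl}(c)}{\log g_{kl}(c)},$$
where $C$ depends only on the family.

No compactness, openness or smoothness is assumed. It follows that separation over a computable real closed field is Turing equivalent to the relation $\preceq$ (Theorem 6.3). We do not determine the best exponents in II, nor the running time of the procedure.

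Section 1 collects the tools. In Section 2 we make the whole family toroidal over its parameter space, following an idea used by Denef for henselian fields [De1]. In Section 3 we give each intersection of boundary divisors a *depth*, depending on $c$, and state the criterion, which is a finite linear system over $\mathbb F_2$ attached to the deep intersections. Section 4 proves the upper bound, by combining Bröcker's theorem with rational functions of the kind Newman used to approximate $|x|$ [Ne]. Section 5 proves the lower bound, by showing that near a deep intersection a polynomial of small degree has a dominant Laurent term on a large region. Section 6 deals with decidability.

## 1. Notations and Preliminaries

We write $\mathbb R_0$ for the field of real algebraic numbers and $R_{\mathbb C}=R[\sqrt{-1}]$. Connected means semialgebraically connected. Logarithms are to base 2. The letter $C$ stands for positive constants, not always the same, which may depend on the family but not on the parameter $c$. A polynomial *weakly separates* $A$ and $B$ if it is $\ge0$ on $A$ and $\le0$ on $B$. Our general references are [BCR] and [BPR].

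Let $F$ be finitely generated over a real closed field. We regard its orderings as characters $F^*\to\{\pm1\}$. A *subspace* of its space of orderings $\Sigma_F$ is the set of orderings in which some given elements are nonnegative. We use three known facts.

(S1) Two clopen subsets of a subspace are separated by an element of $F$ if their traces on every finite subspace are ([Br2], [ABR, IV.7.12]).

(S2) A function from a finite subspace to $\{\pm1\}$ is the sign of an element of $F$ if its product over every 4-element fan is 1 ([Mar], [ABR, IV.7.2]).

(S3) The elements of a 4-element fan can be named $\sigma,\sigma',\tau,\tau'$ so that $\sigma\sigma'=\tau\tau'=\chi\circ w$, where $w$ is a valuation compatible with all four and $\chi$ is a character of its value group (trivialization of fans, [Br1]).

The first two give at once:

**Lemma 1.1.** *Two clopen subsets of a subspace $\Sigma$ are separable if some function $\Sigma\to\{\pm1\}$, continuous or not, is $1$ on the first, is $-1$ on the second, and has product $1$ over every 4-element fan.* □

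The next two lemmas are forms of the usual gluing argument, cf. [AAB, Theorem 7.1].

**Lemma 1.2.** *Let $A,B\subset R^n$ be closed semialgebraic sets. Suppose that $f$ weakly separates them and that $g$ weakly separates their intersections with $\{f=0\}$. Then some polynomial*
$$h=\omega(1+|x|^2)^Lf+g^{2l+1},\qquad \omega>0,$$
*has on $A\cup B$ the sign of $f$ where $f\ne0$, and the sign of $g$ where $f=0$. If $A,B$ belong to a fixed semialgebraic family, $\deg h$ is bounded by a polynomial in $\deg f$ and $\deg g$.*

*Proof.* Only the closed set $S=(A\cap\{g\le0\})\cup(B\cap\{g\ge0\})$ needs attention, and on it $f=0$ implies $g=0$. For $t\ge1$ let $\mu(t)$ be the minimum of $1$ and of the values of $|f|$ on $S\cap\{|x|\le t,\ |g|\ge1/t\}$. This function is positive, nonincreasing and semialgebraic. Hence $\mu(t)\ge\varepsilon t^{-l}$, where $l$ bounds the degrees in a description of its graph. In a fixed number of variables, quantifier elimination gives a polynomial bound for $l$. Taking $t=\max(1,|x|,1/|g(x)|)$, we get $|g|^{2l+1}\le\frac\omega2(1+|x|^2)^L|f|$ on $S$, with $L=(2l+1)(\deg g+1)$ and $\omega$ large. □

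**Lemma 1.3.** *Let $(A_N)$, $(B_N)$ be decreasing sequences of closed semialgebraic subsets of $R^n$. Suppose that for every residue field $F$ of $R[x]$ the subsets $\bigcap\widetilde A_N$ and $\bigcap\widetilde B_N$ which they define in $\Sigma_F$ are separable. Then $A_N$ and $B_N$ are separable for some $N$.*

*Proof.* We prove the conclusion for $A_N\cap Z$ and $B_N\cap Z$ by noetherian induction on the algebraic set $Z$. Let $F$ be the function field of a component $Z_1$ of $Z$. By compactness of $\Sigma_F$, some polynomial $f$ separates $\widetilde A_N$ and $\widetilde B_N$ for some $N$. So $f$ separates $A_N\cap Z$ and $B_N\cap Z$ outside an algebraic set $Z'\subsetneq Z$ containing the other components. Multiply $f$ by a sum of squares with zero set $Z'$. After increasing $N$, the induction hypothesis gives a polynomial $g$ which separates on $Z'$. Apply Lemma 1.2. □

We also need two inequalities.

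(H) For a fixed real matrix $L$, the distance from $x$ to a nonempty polyhedron $\{Lx\le b\}$ is at most a constant times the largest violation of the inequalities at $x$. The constant does not depend on $b$ [Ho].

(B) Let $h$ be holomorphic on the ball of radius 3 in $\mathbb C^d$, and on each complex line either constant or at most $Q$-valent. For $0<r<1$,
$$\sup_{|t|\le1}|h|\le2^{C(d,r)Q}\sup_{t\in\mathbb R^d,\ |t|\le r}|h| .$$

With a complex ball on the right, (B) is Brudnyi's Remez inequality in terms of the valency [Bru], applied along radii. The real version follows from the two-constants theorem. Applied one variable at a time, that theorem bounds the supremum on a small complex ball by a weighted geometric mean of the two suprema above.

## 2. Toroidal Models of a Family

From now on $A,B\subset\mathbb R^m\times\mathbb R^n$ are semialgebraic sets defined over $\mathbb R_0$. We denote by $\Delta(c)$ the least positive integer bounding the degree of some polynomial which separates the fibres $A_c$ and $B_c$. If there is none, $\Delta(c)=\infty$.

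**Construction 2.1** (Strata). Let $W\subset\mathbb A^{m+n}$ be an irreducible closed subvariety over $\mathbb R_0$, and let $W'$ be the closure of its projection to $\mathbb A^m$. Take a dense open subset $W^\circ\subset W$ which is smooth over $W'$. For real $c$, call a connected component of $W^\circ_c(\mathbb C)$ *active* if its closure in $\mathbb C^n$ meets $A_c\cup B_c$.

Consider the real points $(c,x)$ such that $x$ lies on an active component and in $\overline{A_c}$, and the analogous set for $B$. Both sets are semialgebraic by Hardt's theorem. After shrinking $W^\circ$, both are clopen in $W^\circ(\mathbb R)$. Shrinking does not change the closure of a surviving component, so it does not affect activity.

Apply weak toroidalization [ADK, Theorem 1.1] to projective closures of $W$ and $W'$. We get a morphism $\pi:X\to Y$ between nonsingular projective modifications of them, and strict normal crossings divisors $D=\bigcup_{i\in\mathcal I}D_i\subset X$ and $E=\bigcup_jE_j\subset Y$, such that:

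- $\pi^{-1}(E)\subset D$, and $X\setminus D$ is an open subset of $W^\circ$;
- $\pi^*\Omega_Y(\log E)\to\Omega_X(\log D)$ is injective at every point.

Let $V$ be the part of $X\setminus D$ above a dense open subset of $W'$ over which $Y$ maps isomorphically. A nonempty fibre $V_c$ is then a whole fibre of $X\setminus D\to Y$. We call $V$ a *stratum*, and denote by $A^V,B^V$ the traces on $V(\mathbb R)$ of the two clopen sets.

By noetherian induction, we fix closed subsets $\emptyset=W_0\subset\dots\subset W_s=\mathbb A^{m+n}$ such that each $W_k\setminus W_{k-1}$ is a stratum. □

Let $\Delta_V(c)$ be defined like $\Delta(c)$, for the sets $A^V_c$ and $B^V_c$. Let $\Delta'_V(c)$ be the corresponding number for polynomials which weakly separate these sets and vanish identically on no active component.

**Proposition 2.2.** $\max_V\Delta'_V(c)\le\Delta(c)\le C\max_V\Delta_V(c)^C$.

*Proof.* A polynomial separating $A_c$ and $B_c$ weakly separates their closures, and is nonzero somewhere on the closure of each active component. This gives the first inequality.

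Let $Z$ be the set of real points of the closures of the inactive components of all strata. It is algebraic of bounded degree and misses $A_c\cup B_c$. Multiply a separating polynomial for the $k$-th stratum by a nonnegative polynomial of bounded degree with zero set $Z\cup W_{k-1,c}(\mathbb R)$, and call the product $f_k$. Put $p_0=0$, and obtain $p_k$ from $f_k$ and $p_{k-1}$ by Lemma 1.2, applied to $\overline{A_c}\cap W_{k,c}$ and $\overline{B_c}\cap W_{k,c}$. By induction, $p_k$ vanishes on $Z$ and separates these two sets outside $Z$. So $p_s$ separates $A_c$ and $B_c$. □

Fix a stratum $V$. Let $M=(M_{ji})$, where $M_{ji}\ge0$ is the multiplicity of $D_i$ in $\pi^*E_j$. For $I\subset\mathcal I$ we view $\mathbb R^I$ inside $\mathbb R^{\mathcal I}$ and put
$$\Lambda_I=\mathbb Z^I\cap\ker M .$$

Choose forms $G_k$ of one degree $d$ generating the ideal sheaf of $D_i$. Let $\rho_i$ be $\sum|G_k|^2/(\sum|X_l|^2)^d$, scaled so that $\rho_i\le\frac12$. It is regular on $X(\mathbb R)$, and locally comparable to the squared modulus of an equation of $D_i$. Define $\eta_j$ in the same way for $E_j$. Put
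$$\ell_i(x)=-\log\rho_i(x),\qquad e_j(c)=-\log\eta_j(c).$$
By compactness of $X(\mathbb C)$,
$$|M\ell(x)-e(c)|\le C\qquad\text{for }x\in V_c(\mathbb C).\tag{2.1}$$

**Construction 2.3** (Charts; cf. [De2]). Let $\xi\in X(\mathbb C)$, and let $z_i$ be local equations of the $D_i$ through $\xi$. Choose coordinates $s_j$ at $\pi(\xi)$, consisting of equations of the components of $E$ through this point and of units. Each $\pi^*s_j$ is a unit times a monomial in $z$.

After a unimodular monomial change from $(s_j)$ to $(s'_j)$, the nonzero exponent vectors are linearly independent. Multiplying the $z_i$ by roots of units, we make the corresponding $\pi^*s'_j$ constant multiples of monomials. The other $\pi^*s'_j$ are units. By the condition on logarithmic forms, their differentials are independent on $\{z=0\}$. Call them $y$, after subtracting their values at $\xi$, and complete $(z,y)$ to holomorphic semialgebraic coordinates $(z,u,y)$ centred at $\xi$. These can be taken real if $\xi$ is real. Off $D$, the fibres of $\pi$ are the common level sets of $y$ and of the monomials whose exponents are the rows of $M$.

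Rescale so that the coordinates are valid near the closed polydisc of radius 10, and so that this polydisc meets no other $D_i$. The open unit polydisc $U$ is a *chart*, and $I_U=\{i:\xi\in D_i\}$. The vector $\ell^U(x)=(-\log|z_i|^2)\in\mathbb R^{I_U}$ differs from $\ell(x)$ by a bounded amount.

Fix a finite *coarse* cover of $X(\mathbb C)$ by charts. Then fix a finer finite cover, such that any two of its members which meet lie in one coarse chart. From now on "chart" refers to the finer cover. We arrange that each real chart $U$ comes with regular functions $t_i$ ($i\in I_U$) and $\theta_U\le1$ on $X(\mathbb R)$ such that:

- $t_i/z_i$ is a positive unit on the real points of $\overline U$;
- $\{\theta_U>0\}\subset U$, and the sets $\{\theta_U>0\}$ cover $X(\mathbb R)$.

For data of bounded degree these requirements are first order. So we may take everything defined over $\mathbb R_0$. □

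A *plate* is a connected component of $U\cap V_c(\mathbb C)$. It is obtained by fixing $y$ and letting $z$ run through one orbit of the torus $\Lambda_{I_U}\otimes\mathbb C^*$. Equivalently, one fixes $y$ and all monomials $z^{\mathbf m}$ with $\mathbf m\perp\Lambda_{I_U}$. The values of these monomials on two plates of $U$ over the same $c$ differ by roots of unity of bounded order, so the number of plates is bounded. A plate is the product of a compact torus, a polydisc in $u$, and a convex polyhedron $\{\ell^U_i>0,\ M\ell^U=\text{const}\}$.

A *sector* is a nonempty set of real points of $U\cap V_c$, with $U$ a real chart, given by fixing the signs of the $z_i$. It is the product of the same polyhedron and a cube. Hence it lies in one plate, and it is contained in, or disjoint from, each of $A^V_c$ and $B^V_c$. An element $\lambda\in\Lambda_{I_U}$ acts by $z_i\mapsto(-1)^{\lambda_i}z_i$, and takes a sector $\alpha$ to a sector $\lambda\alpha$ of the same plate.

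By (2.1) and (H), for every $\gamma\in\mathbb R^{I_U}_{\ge0}$ each plate or sector of $U$ contains a point $x$ with
$$|\ell(x)-\gamma|\le C\,(1+|M\gamma-e(c)|).\tag{2.2}$$

Let $U_I$ be the union of the charts with $I\subset I_U$. Two plates or sectors of such charts are *$I$-linked* if they lie in the same connected component of $U_I\cap V_c(\mathbb C)$. Plates, sectors and linking make sense over every real closed field.

Linking has a metric meaning and a valuative one. For the first, a Hermitian metric on $T_X(-\log D)$ gives a path distance on $V_c(\mathbb C)$. In a chart, this metric is comparable to $\sum|dz_i/z_i|^2+|du|^2$.

**Lemma 2.4.** *Let $x,x'$ lie on $I$-linked plates. If $\ell(x)$ and $\ell(x')$ are within $h\ge1$ of some $\gamma\in\mathbb R^I_{\ge0}$, then $\operatorname{dist}(x,x')\le Ch$.*

*Proof.* Join the two plates by a chain of bounded length of intersecting plates, in charts with $I\subset I_U$. By (2.1) and (2.2), each of them contains a point at which $\ell$ is within $Ch$ of $\gamma$. Two consecutive points lie in one plate of a coarse chart. By the product description of that plate, their distance is at most $Ch$. □

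**Lemma 2.5.** *Let $c\in R^m$, let $F\supset R$ be a field, and let $x\in V_c(F)$. Let $w$ be a valuation of $F$ compatible with orderings $\sigma$ and $\tau$, and put*
$$I=I_w:=\{i: w(\rho_i(x))>0\}.$$
*Then, over the real closures of $\sigma$ and of $\tau$, the point $x$ lies in extensions of one and the same component of $U_I\cap V_c(R_{\mathbb C})$.*

*Proof.* A local equation of $D_i$ has value $\omega_i=\frac12w(\rho_i(x))$. Since $w(R^*)$ is divisible, the group generated by it and the $\omega_i$ is the direct sum of $w(R^*)$ and a free group. So this group has a homomorphic section into $F^*$ which maps $w(R^*)$ into $R_{>0}$. Let $q_i$ be the image of $\omega_i$, for $i\in I$. As $\sum_iM_{ji}\omega_i\in w(R^*)$ for all $j$, we have
$$q^{\mathbf m}\in R_{>0}\qquad\text{for }\mathbf m\in\mathbb Z^I,\ \mathbf m\perp\Lambda_I.\tag{2.3}$$

Let $D_I^\circ$ be the set of points lying exactly on the $D_i$ with $i\in I$. Let $T\to D_I^\circ$ be the product of the bundles $\mathcal O(D_i)$, $i\in I$, with their zero sections removed. Define $T'$ in the same way for the $E_j$ containing $\pi(D^\circ_I)$. Then $\pi$ induces a morphism $\pi^\flat:T\to T'$. Above a chart, $T$ has coordinates $(z,u,y)$, where now the $z_i$ with $i\in I$ are fibre coordinates, and $\pi^\flat$ has the same expression as $\pi$. So the fibres of $\pi^\flat$ are smooth, and the monomials $z^{\mathbf m}$ with $\mathbf m\perp\Lambda_{I_U}$ are locally constant on them.

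Let $S$ be either real closure. Extend $w$ to $S$ by taking the convex hull, and then to $S_{\mathbb C}$. Bars denote residue fields. Consider a point $x'\in X(S_{\mathbb C})$ with centre in $D_I^\circ$, at which the equations of the $D_i$ have values $\omega_i$. Dividing these equations by the $q_i$ and reducing, we get a point $x'^\flat\in T(\overline S_{\mathbb C})$. In the same way, using the elements $\prod_iq_i^{M_{ji}}\in R$, the point $c$ gives $c^\flat\in T'(\overline R)$.

The point $x^\flat$ is defined over $\overline F$, independently of the ordering. It lies on a connected component $Z$ of the $\overline R$-variety $(\pi^\flat)^{-1}(c^\flat)$. Since $\overline F$ is real, $Z$ is geometrically connected. Thus $Z(\overline S_{\mathbb C})$ is connected.

Every $P\in Z(\overline S_{\mathbb C})$ is $x'^\flat$ for some $x'\in V_c(S_{\mathbb C})$. This is a logarithmic Hensel lemma, cf. [De1]. Indeed, lift the coordinates of $P$ arbitrarily to get $x''$ with $x''^\flat=P$. Then each $s'_j(\pi x'')/s'_j(c)$ has residue 1. We reach the fibre over $c$ by changing $y$ infinitesimally and multiplying the $z_i$ by products of roots of these quotients.

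If $P$ lies above the chart $U$, then $I\subset I_U$ and $x'\in U$. So $x'$ lies in the extension of a plate, on which $z^{\mathbf m}=\zeta_{\mathbf m}\in R_{\mathbb C}$ for $\mathbf m\perp\Lambda_{I_U}$, and
$$\zeta_{\mathbf m}/q^{\mathbf m|_I}\ \text{ has residue }\ z^{\mathbf m}(P).\tag{2.4}$$
Distinct roots of unity have distinct residues, so (2.4) determines the plate. Therefore the component of $U_I\cap V_c$ containing $x'$ depends only on $P$. It is a locally constant semialgebraic function of $P$, hence constant. At a point $P\in Z(\overline R_{\mathbb C})$, condition (2.4) involves only elements of $R_{\mathbb C}$, by (2.3). So the constant value is the same for $\sigma$ and for $\tau$. □

## 3. The geometric criterion

For $I\subset\mathcal I$ consider the pointed rational cone $\mathcal C_I=M(\mathbb R^I_{\ge0})$. Choose a finite set $\Psi^0_I$ of integral linear forms spanning its annihilator. Choose also a set $\Psi_I^+$ of integral forms, nonnegative on the cone, one defining each facet. When $V_c\neq\emptyset$, put
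$$a_I(c)=\max\Big(1,\min_{\psi\in\Psi_I^+}\psi(e(c))\Big),\qquad b_I(c)=1+\sum_{\psi\in\Psi^0_I}|\psi(e(c))| .$$
The *depth* of $I$ is $d_I(c)=a_I(c)/b_I(c)$.

If $\mathcal C_I=0$ we call $I$ *horizontal*; then $d_I=\infty$. Otherwise $2^{a_I}$ and $2^{b_I}$ are semialgebraic functions of $c$ with values $\ge2$. The number $b_I$ is comparable to $1+\operatorname{dist}(e(c),M\mathbb R^I)$. In particular $b_J\le Cb_I$ for $I\subset J$.

**Lemma 3.1.** *Let $K\ge1$, and put $h_I(x)=1+\sum_{i\notin I}\ell_i(x)$.*

*a) If some $x\in V_c(\mathbb C)$ has $\ell_i(x)\ge CKh_I(x)$ for all $i\in I$, then $d_I(c)\ge K$.*

*b) If $d_I(c)\ge CK$, there is $\gamma\in\mathbb R^I$ with $|M\gamma-e(c)|_\infty\le Cb_I$ and $\gamma_i\ge Kb_I$ for all $i\in I$.*

*Proof.* Let $M_i$ be the columns of $M$. In *a)*, (2.1) gives $e(c)=\sum_{i\in I}\ell_iM_i+O(h_I)$. Thus $b_I=O(h_I)$. For $\psi\in\Psi^+_I$, the numbers $\psi(M_i)$ with $i\in I$ are nonnegative integers, not all zero. So $\psi(e(c))\ge\min_{i\in I}\ell_i-O(h_I)$, and *a)* follows.

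In *b)*, let $e'$ be the orthogonal projection of $e(c)$ to $M\mathbb R^I$. Then $|e'-e(c)|=O(b_I)$, and all facet forms are nonnegative at $e'-Kb_I\sum_{i\in I}M_i$. Hence this point lies in $\mathcal C_I$. □

**Definition 3.2.** *Let $\mathcal S$ be a family of subsets of $\mathcal I$ containing $\emptyset$. A* flag *is a chain in $\mathcal S$ containing $\emptyset$. The system $\mathcal L_V(c,\mathcal S)$ has an unknown $\varphi(\mathfrak f,\alpha)\in\{\pm1\}$ for each sector $\alpha$ over $c$, of a real chart $U$, and each flag $\mathfrak f$ of subsets of $I_U$. Its equations are:*

1) *$\varphi(\mathfrak f,\alpha)=1$ if $\alpha\subset A_c^V$, and $\varphi(\mathfrak f,\alpha)=-1$ if $\alpha\subset B^V_c$;*
2) *$\varphi(\mathfrak f,\alpha)\varphi(\mathfrak f,\lambda\alpha)=\varphi(\mathfrak g,\beta)\varphi(\mathfrak g,\lambda\beta)$ whenever $\mathfrak f$ and $\mathfrak g$ contain a set $I$ and agree below it, $\alpha$ and $\beta$ are $I$-linked, and $\lambda\in\Lambda_I$.*

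This is a finite linear system over $\mathbb F_2$. By Hardt's theorem its solvability is a semialgebraic condition on $c$, and solvability persists when $\mathcal S$ shrinks. Put
$$\kappa_V(c)=\max_{\mathcal S:\ \mathcal L_V(c,\mathcal S)\text{ unsolvable}}\ \min_{I\in\mathcal S}d_I(c),\qquad\kappa(c)=1+\max_V\kappa_V(c),$$
with $\max\emptyset=0$. For $K>0$, the system for $\mathcal S_K=\{I:d_I(c)\ge K\}$ is solvable if and only if $K>\kappa_V(c)$.

**Theorem 3.3.** (Degree of separation) *For all $c\in\mathbb R^m$,*
$$C^{-1}\kappa(c)^{1/C}\le\Delta(c)\le C\kappa(c)^C .$$

This follows from Proposition 2.2 and from Propositions 4.2 and 5.3 below. We first deduce the criterion. For $c\in R^m$ with $V_c(R)\ne\emptyset$, call $I$ *visible* if $R$ has a convex valuation $w$, possibly trivial, such that $(w(\eta_j(c)))_j$ lies in the relative interior of $\mathcal C_I$. This means that the forms of $\Psi_I^0$ vanish at this vector and those of $\Psi_I^+$ are positive.

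**Theorem 3.4.** (Separation criterion) *Let $R$ be any real closed field and $c\in R^m$. Then $A_c$ and $B_c$ are separable if and only if, for every stratum $V$ with $V_c(R)\ne\emptyset$, the system $\mathcal L_V(c,\mathcal S)$ is solvable for the family $\mathcal S$ of visible sets.*

*Proof.* For integers $N$, the sets $\{\Delta\le N\}$ and $\{\kappa\le N\}$ are semialgebraic over $\mathbb R_0$. By Theorem 3.3, each set of either sequence is contained in a set of the other. These inclusions transfer to $R$. So $A_c$ and $B_c$ are separable if and only if every $\mathcal S$ with an unsolvable system contains a non-horizontal $I$ with $2^{a_I}\preceq2^{b_I}$ at $c$.

Horizontal sets are visible. A non-horizontal $I$ is visible exactly when some convex subring of $R$ contains $2^{b_I}$ but not $2^{a_I}$, that is, when $2^{a_I}\not\preceq2^{b_I}$. Since solvability persists when $\mathcal S$ shrinks, the result follows. □

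**Remark 3.5** Over an archimedean field only the horizontal sets are visible. For a horizontal $I=\{i\}$, equation 2) says that a component of the wall $D_i$ is consistently odd or consistently even. This is the alternative between shadows and counter-shadows of [AAB, Theorem 5.5]. The new obstructions come from the visible sets which are not horizontal. □

## 4. Construction of separating polynomials

Fix $V$ and $\mathcal S$. We add variables whose purpose is to destroy the fans centred at sets outside $\mathcal S$. Put
$$\delta_I=\tfrac12\prod_{i\notin I}\rho_i=2^{-h_I},\qquad\rho_I=\sum_{i\in I}\rho_i .$$

For a real chart $U$ and $I\subset I_U$, fix a basis of the lattice $\{\mathbf m\in\mathbb Z^{I_U}:\mathbf m\perp\Lambda_I\}$. For each basis element choose rationals $r_j$ with $m_i=\sum_jr_jM_{ji}$ for $i\in I$, and put
$$g_{\mathbf m}=\prod_{m_i\text{ odd}}t_i\cdot\prod_{i\in I_U}\rho_i^{\lfloor m_i/2\rfloor}\cdot\prod_j\eta_j(c)^{-r_j/2}.$$
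This is a regular function on $V_c(\mathbb R)$. On $U$ it has the sign of $z^{\mathbf m}$, and by (2.1) it satisfies there
$$\big|\log|g_{\mathbf m}|\big|\le Ch_I.\tag{4.1}$$

Take a variable $\nu=\nu_{U,I,J,\mathbf m}$ for every real chart $U$, all $I\subset J\subset I_U$ with $I\in\mathcal S$, and every such $\mathbf m$. For $N\in\mathbb N$ consider the inequalities
$$\nu\, g_{\mathbf m}\ge0,\qquad\delta_J^2\nu^2\le64,\tag{4.2}$$
$$\sum_{I\in\mathcal S,\ I\subset J}\frac{2\delta_I^N}{\delta_I^N+\rho_I}\prod_{\mathbf m}\nu_{U,I,J,\mathbf m}^2\ \ge\ \theta_U\qquad(J\subset I_U).\tag{4.3}$$
Let $A_N$ be the set of points $(x,\nu)$ with $x\in A^V_c$ which satisfy all of them, and define $B_N$ likewise. These sets decrease with $N$, and they make sense over every real closed field.

**Lemma 4.1.** *Let $c\in R^m$ be such that $\mathcal L_V(c,\mathcal S)$ is solvable. Then $A_N$ and $B_N$ are separable for some $N$.*

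*Proof.* After adding as a coordinate the inverse of a suitable polynomial, $V_c(R)$ is closed, and so are $A_N$ and $B_N$. This coordinate can be removed at the end by clearing denominators. By Lemma 1.3 we may work in a finitely generated real field $F\supset R$, with $x\in V_c(F)$ and with the $\nu$'s in $F$. Let $\Sigma\subset\Sigma_F$ be the subspace on which (4.2) and (4.3) hold for all $N$. We check the hypothesis of Lemma 1.1.

Choose for each $\xi\in X(\mathbb R)$ a real chart with $\theta_U(\xi)>0$. For $\sigma\in\Sigma$, take the chart $U$ chosen for the centre of the $\mathbb R$-place of $\sigma$. In the ordering $\sigma$, the element $\theta_U(x)$ exceeds a positive rational, and $x$ lies in a sector $\alpha_\sigma$ of $U$. The sets $I_v$ which belong to $\mathcal S$, for $v$ a valuation compatible with $\sigma$, form a flag $\mathfrak f_\sigma$ of subsets of $I_U$. Given a solution $\varphi$ of the system, put
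$$\varphi(\sigma)=\varphi(\mathfrak f_\sigma,\alpha_\sigma).$$
By equations 1), this function has the required values on the sets to be separated.

Let $\sigma,\sigma',\tau,\tau'$ be a fan in $\Sigma$, with $w$ and $\chi$ as in (S3), and put $J=I_w$. The orderings $\sigma$ and $\sigma'$ agree on the units of $w$. So they have the same convex subrings and the same $\mathbb R$-place, hence the same flag and the same chart $U$. The same is true of $\tau$ and $\tau'$. The members of any of these flags which are contained in $J$ come from $w$ and its coarsenings. They are therefore common to all four flags.

Now read (4.3) for $U$ and $J$ in the ordering $\sigma$. There are $I\in\mathcal S$ with $I\subset J$ and a rational $\varepsilon>0$ such that the term of index $I$ is at least $\varepsilon$ for infinitely many $N$. This has two consequences.

First, $\delta_J$ is a unit of $w$, so by (4.2) the $\nu_{U,I,J,\mathbf m}$ lie in the valuation ring. The product of their squares is at least $\varepsilon/2$, so they are units. By (4.2) again, each $g_{\mathbf m}$ has the same sign in $\sigma$ and $\sigma'$. The sign of $z_i$ changes from $\sigma$ to $\sigma'$ by the factor $\epsilon_i=\chi(\frac12w(\rho_i))$. Thus $\epsilon^{\mathbf m}=1$ for all $\mathbf m\perp\Lambda_I$. As $\Lambda_I$ is a direct summand of $\mathbb Z^{I_U}$, there is $\lambda\in\Lambda_I$ with $\epsilon_i=(-1)^{\lambda_i}$. The same factors relate $\tau$ to $\tau'$, and they are 1 outside $J$. Hence
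$$\alpha_{\sigma'}=\lambda\alpha_\sigma,\qquad\alpha_{\tau'}=\lambda\alpha_\tau .$$

Second, $|\nu|\le8/\delta_J\le8/\delta_I$. So there is $k$ with $\rho_I\le\delta_I^{N-k}$ for infinitely many $N$. Let $v$ be the valuation whose ring is the $\sigma$-convex hull of $\mathbb Z[1/\delta_I]$. Then $I_v=I$. Thus $I$ belongs to all four flags, and they agree below it.

By Lemma 2.5, $\alpha_\sigma$ and $\alpha_\tau$ are $J$-linked, hence $I$-linked. Equation 2) now says that the product of $\varphi$ over the fan is 1. □

**Proposition 4.2.** $\Delta_V(c)\le C(1+\kappa_V(c))^C$.

*Proof.* Consider the parameters $c$ for which $\mathcal L_V(c,\mathcal S)$ is solvable. Those for which $A_N$ and $B_N$ are separated in degree $\le N$ form an increasing sequence of semialgebraic sets. By Lemma 4.1 this sequence is exhaustive over every real closed field. By compactness of the real spectrum, a single $N_0$ works for all these $c$. We take it to work for all the finitely many $\mathcal S$.

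Let $c$ be real with $\kappa_V(c)<\infty$. Put $K=1+\kappa_V(c)$ and $\mathcal S=\mathcal S_K$. By Lemma 3.1 *a)* there is $K'\le CK$ such that
$$\ell_i(x)\ge K'h_I(x)\ \text{ for all }i\in I\quad\Longrightarrow\quad I\in\mathcal S\ \text{ and }\ \rho_I(x)\le\delta_I(x)^{N_0}.\tag{4.4}$$
For an integer $L$ to be chosen, define regular functions on $V_c(\mathbb R)$ by
$$\nu_{U,I,J,\mathbf m}=\frac2{\delta_J}\sum_{k=-L}^{L}\frac{\delta_J^k\,g_{\mathbf m}}{g_{\mathbf m}^2+\delta_J^{2k}} .$$
Every summand has the sign of $g_{\mathbf m}$, and modulus at most $\min(|g_{\mathbf m}|/\delta_J^k,\ \delta^k_J/|g_{\mathbf m}|)$. Since $\delta_J\le\frac12$, the sum has modulus at most 4, and (4.2) holds. If $|\log|g_{\mathbf m}||\le Lh_J$, some summand has modulus at least $\delta_J/2$, so $|\nu|\ge1$.

We check (4.3) for $N=N_0$. Outside $U$ its right side is $\le0$. At a point of $U$, start with $I=J$, and remove an index $i$ from $I$ as long as there is one with $\ell_i<K'h_I$. Each removal multiplies $h_I$ by at most $1+K'$. We end with a set $I$ to which (4.4) applies, and with $h_I\le(1+K')^{|\mathcal I|}h_J$. Take $L=\lceil C(1+K')^{|\mathcal I|}\rceil$. By (4.1), all $|\nu_{U,I,J,\mathbf m}|$ are at least 1. So the term of index $I$ is at least $1\ge\theta_U$.

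Each $\nu$ is a quotient of polynomials in $x$ of degree $O(L^2)$, whose denominator has no zero on $V_c(\mathbb R)$. Substitute them in a polynomial of degree $\le N_0$ separating $A_{N_0}$ and $B_{N_0}$, and multiply by even powers of the denominators. The result separates $A^V_c$ and $B^V_c$ and has degree $O(L^2)$. □

## 5. Obstructions to separation in low degree

Fix $V$ and a real $c$ with $\Delta'_V(c)<\infty$, and let $p$ be a polynomial realizing $\Delta'_V(c)$. We shall read a solution of the linear system from the signs of $p$ at well chosen points. All points considered lie on active components.

For $x$ in a plate of a chart $U$, the *box* $\mathcal B(x)\subset V_c(\mathbb C)$ is obtained from $x$ by letting $u$ run through the closed unit polydisc, and multiplying $z$ by all elements of $\Lambda_{I_U}\otimes\mathbb C^*$ which change $\ell^U$ by at most 1. A box has bounded diameter, contains a metric ball of fixed radius, and is invariant under the compact torus. Put
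$$\Phi(x)=\log\max_{\mathcal B(x)}|p|^2 .$$

**Lemma 5.1.** *There is $Q$ with $2\le Q\le C\Delta'_V(c)^C$ such that:*

*a) $|\Phi(x)-\Phi(x')|\le Q(1+\operatorname{dist}(x,x'))$, whichever charts are used;*

*b) if $x$ lies in a sector, there is a real point $x'\in\mathcal B(x)$, with the same signs of the $z_i$, such that $|p(x')|\ge2^{-Q}\max_{\mathcal B(x)}|p|$.*

*Proof.* Parametrize a neighbourhood of fixed size of any point of $V_c(\mathbb C)$ by a ball, using translations of $u$ and torus elements near 1. These maps are holomorphic, uniformly bi-Lipschitz, and real at points of sectors. They belong to finitely many semialgebraic families. By the usual bound for the number of components of a semialgebraic set, the pull-back of $p$ is, on each complex line, constant or at most $C\Delta'_V(c)^C$-valent.

By (B), for a small fixed $r_0$, doubling a metric ball of radius $r_0$ increases $\log\sup|p|$ by at most $C\Delta'_V(c)^C$. A chain of such balls gives *a)*. Applying (B) at the real point $(z,0,y)$ of the box, and using such a chain again, gives *b)*. □

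Let $I\subset I_U$. For $\mu\in\Lambda_I\otimes\mathbb R$, let $x^\mu$ be obtained from $x$ by multiplying $z_i$ by $2^{-\mu_i/2}$, so that $\ell^U(x^\mu)=\ell^U(x)+\mu$. Expand $p=\sum p_k$, with $k\in\operatorname{Hom}(\Lambda_I,\mathbb Z)$, in a Laurent series for the action of $\Lambda_I\otimes\mathbb C^*$. Define $\Phi_k$ from $p_k$ as $\Phi$ was defined from $p$. Then
$$\Phi_k\le\Phi,\qquad\Phi_k(x^\mu)=\Phi_k(x)-\langle k,\mu\rangle,\qquad p_k(\lambda x)=(-1)^{\langle k,\lambda\rangle}p_k(x)\quad(\lambda\in\Lambda_I).\tag{5.1}$$

**Lemma 5.2.** *Suppose that $\ell_i^U(x)>L+1$ for all $i\in I$. Then there are $k$ and $\mu_0$, with $|\mu_0|\le L$, such that*
$$|\Phi(x^{\mu_0+\mu})-\Phi(x^{\mu_0})+\langle k,\mu\rangle|\le CQ\qquad\text{for }|\mu|\le L/(CQ^n).$$

*Proof.* Let $|\mu|\le L$. Compare $x^\mu$ with its translate by a unit vector in the direction $-k$. Lemma 5.1 and (5.1) give $\Phi_k(x^\mu)\le\Phi(x^\mu)+CQ-|k|$. So, for a suitable constant $C'$, the terms with $|k|>C'Q$ contribute at most half of $\max_{\mathcal B(x^\mu)}|p|$. As $\Lambda_I$ has rank at most $n$, at most $CQ^n$ terms remain. The largest of their $\Phi_k(x^\mu)$ is therefore within $CQ$ of $\Phi(x^\mu)$.

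These functions of $\mu$ are affine. So the ball $|\mu|\le L$ splits into at most $CQ^n$ convex sets, on each of which one of them is largest. The volume of a convex body is at most its inradius times its surface area. Hence the set of largest volume contains a ball of radius $L/(CQ^n)$. Take $\mu_0$ to be its centre. □

**Proposition 5.3.** $\kappa_V(c)\le C\Delta'_V(c)^C$.

*Proof.* Put $r=|\mathcal I|$ and $H=C_1Q^{n+1}$. Here $C_1$ is chosen large with respect to the other constants of the proof, none of which depends on $H$. We solve the system for $\mathcal S_K$ with $K=H^{3r+3}$.

A *node* $\mathfrak n$ consists of a flag $\emptyset=I_0\subsetneq\dots\subsetneq I_l=I$ and of a component $\Omega$ of $U_I\cap V_c(\mathbb C)$ lying in an active component. Its *scale* is $h=H^{3(r-l)}b_I$. If $l>0$, its *parent* $\mathfrak n^+$ is obtained by dropping $I$ and taking the component which contains $\Omega$. The scale $h^+$ of the parent satisfies $h\le Ch^+/H^3$.

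**Claim:** *Let $C_0$ be the constant of Lemma 3.1 b), and let $C_2$ be any fixed constant. If $C_1$ is large enough, one can attach to each node a vector $\gamma\in\mathbb R^I$ and a weight $k\in\operatorname{Hom}(\Lambda_I,\mathbb Z)$ such that:*

(i) *$|M\gamma-e(c)|_\infty\le C_0b_I$, and $\gamma_i\ge H^2h$ for $i\in I$;*

(ii) *$|\gamma-\gamma^+|\le h^+$, where $\gamma^+$ is the vector of the parent;*

(iii) *if $x$ lies on a plate in $\Omega$ of a chart with $I\subset I_U$, and $|\ell(x)-\gamma|\le C_2h$, then*
$$\max_{\mathcal B(x)}|p-p_k|\le\tfrac1{10}2^{-Q}\max_{\mathcal B(x)}|p| .$$

For $l=0$ take $\gamma=0$ and $k=0$. Let $l>0$. By Lemma 3.1 *b)*, the polyhedron
$$\{\gamma'\in\mathbb R^I:\ |M\gamma'-e(c)|_\infty\le C_0b_I,\ \ \gamma'_i\ge2H^2h\ \ (i\in I)\}$$
is not empty. The vector $\gamma^+$ violates its inequalities by at most $C_0b_{I_{l-1}}+2H^2h\le Ch^+/H$. By (H), the polyhedron contains a point $\gamma'$ within $Ch^+/H$ of $\gamma^+$.

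By (2.2), choose $x_0$ on a plate in $\Omega$ of a chart with $I\subset I_U$, such that $|\ell(x_0)-\gamma'|\le Ch$. Apply Lemma 5.2 to $x_0$ with $L=H^2h$. This gives $k$ and $\mu_0$. Put $\gamma=\gamma'+\mu_0$. Then (i) and (ii) hold.

Let $x$ be as in (iii), and let $|\mu|\le Hh$. The points $x^\mu$ and $x_0^{\mu_0+\mu}$ lie on $I$-linked plates, and at both of them $\ell$ is within $Ch$ of $\gamma+\mu$. By Lemmas 2.4 and 5.1, their values of $\Phi$ differ by at most $CQh$. Since $Hh\le L/(CQ^n)$, Lemma 5.2 yields
$$\Phi(x^\mu)\le\Phi(x)-\langle k,\mu\rangle+CQh .$$
For $k'\ne k$, use (5.1) with $\mu$ of length $Hh$ in the direction $k-k'$. We get
$$\Phi_{k'}(x)\le\Phi(x)+CQh-Hh\,|k'-k| .$$
Summing the resulting bounds for $|p_{k'}|$ over $k'\ne k$ gives (iii). This proves the claim.

We now define $\varphi$. On sectors of inactive components put $\varphi=1$. This satisfies all the equations in which these sectors occur. Let $\mathfrak f$ be a flag with largest member $I$. Choose one sector $\alpha$ in each $\Lambda_I$-orbit of the remaining sectors of charts with $I\subset I_U$. The pair $(\mathfrak f,\alpha)$ determines a node $\mathfrak n$, with vector $\gamma$. By (i) and (2.2) there is $x\in\alpha$ with $|\ell(x)-\gamma|\le Cb_I$. Take $x'\in\mathcal B(x)$ as in Lemma 5.1 *b)*, and put
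$$\varphi(\mathfrak f,\lambda\alpha)=\operatorname{sign}p(\lambda x'),\qquad\lambda\in\Lambda_I .$$

The scales decrease geometrically. So by (ii), and for a suitable $C_2$, property (iii) applies at $x$ to $\mathfrak n$ and to each of its ancestors. Let $I'$ and $k'$ belong to one of these nodes. Then $|p-p_{k'}|\le|p(x')|/10$ on $\mathcal B(x)$, and this box contains all the points $\lambda x'$.

Using $\mathfrak n$ itself and (5.1), we find $|p(\lambda x')|\ge\frac45|p(x')|>0$ for all $\lambda\in\Lambda_I$. The point $\lambda x'$ is joined to $\lambda\alpha$ inside $V_c(\mathbb R)$, and $p$ weakly separates the clopen sets $A^V_c$ and $B^V_c$. Hence equations 1) hold.

Using any of these nodes, we then find
$$\varphi(\mathfrak f,\beta)\,\varphi(\mathfrak f,\lambda\beta)=(-1)^{\langle k',\lambda\rangle}$$
for all $\beta$ in the orbit of $\alpha$ and all $\lambda\in\Lambda_{I'}$. The right side depends only on $\lambda$ and on the node, that is, on the flag up to $I'$ and on the $I'$-linking class of $\beta$. These are equations 2). Thus $\kappa_V(c)<K$. □

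The proof of Theorem 3.3 is now complete.

## 6. Decision procedure over real closed fields

**Theorem 6.1.** *From a semialgebraic family $(A_c,B_c)$ over $\mathbb R_0$ one can compute semialgebraic sets $\Gamma_k$ and finite, possibly empty, lists of pairs of semialgebraic functions $f_{kl},g_{kl}:\Gamma_k\to[2,\infty)$, all over $\mathbb R_0$, for which statements I and II of the Introduction hold. Here $\min\emptyset=\infty$ and $\max\emptyset=0$.*

*Proof.* Let $k$ run through the pairs $(V,\mathcal S)$, and let $\Gamma_k$ be the set where $\mathcal L_V(c,\mathcal S)$ is unsolvable. Take the pairs $(2^{a_I},2^{b_I})$ for the non-horizontal $I\in\mathcal S$. Statement II is Theorem 3.3, and statement I was obtained in the proof of Theorem 3.4.

It remains to see that these data are computable. The properties required of the toroidal models can be checked by elimination theory, and those required of the charts by Tarski's procedure. Since models and charts exist over $\mathbb R_0$, an exhaustive search finds them. The active components, the sectors and the linking relation are then computed, as functions of $c$, by the effective form of Hardt's theorem. □

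**Example 6.2** We verify the example of the Introduction, with coordinates $(u,t)$. If $a\preceq b$, choose $N$ with $b^N\ge2a$. Then $u^Nt+2^Na+1$ separates $A$ and $B$.

Suppose that $a\not\preceq b$, and let $w$ be the valuation whose ring is the convex hull of $\mathbb Z[b]$. Then $w(a)\ne0=w(b)$. Let $p=\sum p_k(u)t^k$ be a nonzero polynomial, and write $w(p_k)$ for the least value of a coefficient of $p_k$. Choose a rational $\theta\in[0,1]$ for which the finite values $w(p_k)+k\theta w(a)$ are distinct, and let $k$ give the least one.

Both $[1,2]$ and $[2b,4b]$ contain elements with infinitely many different residues. So each contains a point $u$ with $w(p_k(u))=w(p_k)$. At these two points the term of index $k$ dominates in $p(u,\pm a^\theta)$, and $p(u,a^\theta)\,p(u,-a^\theta)$ has the sign $(-1)^k$. For a separating polynomial this product would be positive at the first point and negative at the second. □

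**Theorem 6.3.** *Let $R$ be a computable real closed field.*

*a) The separation problem for semialgebraic sets over $R$ is Turing equivalent to the relation $\preceq$ on $R$. The same holds for its restriction to four rectangles in the plane.*

*b) It is decidable if $R$ has finitely many convex subrings, in particular if $R$ is archimedean or has finite transcendence degree over $\mathbb Q$.*

*c) There is a computable real closed field over which it is undecidable.*

*Proof.* *a)* Regard the coefficients of the input as parameters and apply Theorem 6.1. Membership in the $\Gamma_k$ and the values of $f_{kl},g_{kl}$ are computable in $R$. What remains is a finite list of questions about $\preceq$. The converse reduction is Example 6.2.

*b)* Each convex subring is the convex hull of $\mathbb Z[b_j]$ for some $b_j\ge2$. Fix one such element for each subring. Every $a\ge2$ satisfies $a\preceq b_j\preceq a$ for exactly one $j$, and this $j$ is found by searching through the exponents. This decides $\preceq$. Finally, the number of convex subrings is at most $1+\operatorname{tr.deg}(R/\mathbb Q)$.

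*c)* Order $G_e=\mathbb Z\alpha_e\oplus\mathbb Z\beta_e$ as follows. We take $\beta_e>0$. If the $e$-th Turing machine halts at step $s$, the ratio $\alpha_e/\beta_e$ is $s+\sqrt2$. If it never halts, this ratio is positive infinite. The sign of $i\alpha_e+j\beta_e$ is found by running the machine for $|j|$ steps. So the lexicographic sum $G=\bigoplus_eG_e$ is a computable ordered group.

Order the fraction field of the group ring $\mathbb Q[t^G]$ by leading coefficients, so that $t^g$ is infinite for $g>0$. This ordered field is computable, and so is its real closure [Mad]. There $t^{\alpha_e}\preceq t^{\beta_e}$ holds if and only if the $e$-th machine halts. Now apply *a)*. □
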